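\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\air}{{\rm air}}
\newcommand{\Pb}{{\rm Pb}}

\title{Sharp bounds on the nuclear correction\\ to the prompt atmospheric neutrino flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the nuclear correction to the prompt atmospheric neutrino flux without choosing a model for the dipole cross section or for gluon shadowing. In the Glauber--Gribov framework with arbitrary cross section fluctuations, unitarity and the suppression on lead confine the suppression on air to an interval. We derive its end points and show that they cannot be improved with these inputs. With the central LHCb value for forward $D^0$ production in $p$Pb collisions, the flux at $E_\nu\simeq10^5$ GeV is reduced by $14\%-23\%$ for a Gaussian gluon profile of the nucleon, and by $14\%-26\%$ for any profile of the same radius. The experimental error moves each limit by less than two percentage points.
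\end{abstract}

\section{Introduction}
\noindent
Cosmic rays that strike the atmosphere produce charmed and bottom hadrons along with the far more abundant pions and kaons. The heavy hadrons usually decay before they can interact again. Their neutrinos, called prompt, therefore have a harder spectrum than the conventional neutrinos from light mesons.

The prompt flux is a background to astrophysical neutrinos, and it has not yet been observed \cite{icecube}. It must be calculated, and the calculation involves the gluons of nitrogen and oxygen at $x\sim10^{-5}$ and below. We know of no measurement of forward charm production in proton collisions with these nuclei at such small $x$.

Following the dipole calculation of ref.~\cite{ers}, Jeong et al.~\cite{jeong,bejkrss} (BEJKRSS) evaluated the nuclear correction in several models. For $E_\nu=10^5-10^8$ GeV they found a reduction of $20\%-30\%$ with the nCTEQ15 parton distribution functions (PDFs) and of $10\%-20\%$ with dipole models. Newer nuclear PDFs \cite{npdf} are constrained by charm production on lead. They reach light nuclei through a fitted dependence on the mass number $A$, and the outcome depends strongly on the parametrization \cite{jonas}. The recent color glass condensate calculation of Garzelli, John Rubesh Rajan and Taels \cite{gjt} uses one initial condition for the nucleus, and its variation is not part of the quoted uncertainty.

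Two earlier works are closest to ours in method. Kopeliovich, Levin, Potashnikova and Schmidt \cite{klps} (KLPS) obtained a one-sided unitarity limit on gluon shadowing. With the inputs used below, it allows any reduction between $0$ and $44\%$ at $10^5$ GeV. Frankfurt and Strikman \cite{fs}, and later Frankfurt, Guzey and Strikman \cite{fgs}, estimated the effect of cross section fluctuations on shadowing by comparing particular models, including models with one and two components.

In this paper we optimize over all fluctuation patterns at a fixed suppression on lead. This gives two-sided limits for air, with no fitted $A$ dependence. At $10^5$ GeV the allowed interval is narrower than the KLPS one by a factor of 3.8, or 5 for a Gaussian profile. All numbers for air are evaluated from the closed formulas given below and from published inputs.

\section{Dependence of the neutrino flux on heavy quark production}
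\noindent
The flux $\phi_j$ of species $j$ at slant depth $X$ obeys the cascade equation
\begin{equation}
\frac{d\phi_j}{dX}=-\frac{\phi_j}{\lambda_j}-\frac{\phi_j}{\lambda_j^{\rm dec}}+\sum_k S(k\to j)\,,
\end{equation}
where $\lambda_j$ and $\lambda_j^{\rm dec}$ are the interaction and decay lengths and $S$ is the gain term. To isolate the nuclear correction, we hold the light hadron fluxes and the propagation of heavy hadrons fixed, and vary only the heavy quark production cross section.

The equations for heavy hadrons and neutrinos are then linear, with a source that is linear in this cross section. The loss terms exponentiate to positive survival factors, and iterating the gain terms gives a series of non-negative terms. For production by a projectile gluon of energy $E_g$, the solution therefore has the form
\begin{equation}
\phi_\nu[\sigma^{gA}]=\sum_{q=c,b}\int dE_g\,dz\;K_q(E_\nu;E_g,z)\,
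\frac{d\sigma^{gA\to q\bar qX}}{dz}\,,\qquad K_q\ge0\,,
\label{eq:kernel}
\end{equation}
where $z$ is the energy fraction of the quark. The kernel contains the cosmic ray spectrum, the projectile PDF, fragmentation, reinteraction and decay. We use only its positivity, so the $Z$-moment approximation is not needed.

The fractional reduction of the flux is
\begin{equation}
\Delta_A=1-\frac{\phi_\nu[\sigma^{gA}]}{A\,\phi_\nu[\sigma^{gN}]}\,.
\end{equation}
We want $\Delta_\air$. We also define $\Delta_\Pb$, with the same kernel and the production cross section on lead.

\section{Heavy quark production cross sections on nuclei}

\subsection{Dipole model with arbitrary fluctuations}
\noindent
At small $x$, the cross section integrated over transverse momenta is \cite{dipole}
\begin{equation}
\frac{d\sigma^{gA\to q\bar qX}}{dz}=\int d^2\vec r\;|\Psi_g^q(z,\vec r)|^2\,\sigma_d^A(E_g,z,\vec r)\,,
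\label{eq:dipole}
\end{equation}
where $\sigma_d^A$ is the cross section of a color singlet $q\bar qg$ system. We expand this system, together with any softer gluons, in scattering eigenstates \cite{gw}. The label $\alpha$ denotes the eigenstate along with $q$, $E_g$, $z$ and $\vec r$. We make two assumptions.

(A1) The weights of the eigenstates do not depend on the target. A state with cross section $\sigma_\alpha$ on a nucleon has the Glauber--Gribov cross section
\begin{equation}
\sigma^A(\sigma_\alpha)=2\int d^2\vec b\,\Big[1-e^{-\sigma_\alpha t_A(b)/2}\Big]
\label{eq:gg}
\end{equation}
on a nucleus, where the thickness $t_A(b)$ integrates to $A$.

(A2) Its amplitude on a nucleon obeys $0\le\gamma_\alpha(\vec b)\le1$, with $\sigma_\alpha=2\int d^2\vec b\,\gamma_\alpha$.

The dipole calculations of BEJKRSS have the form (A1), with no extra gluons. The color fluctuation models of leading twist shadowing \cite{fs,fgs} have it too. So does a nuclear amplitude evolved at fixed $b$ with the Balitsky--Kovchegov equation from an eikonal initial condition, since the evolved $S$-matrix is an average of products of initial ones over the dipole cascade \cite{bk}.

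Eqs.~(\ref{eq:kernel}) and (\ref{eq:dipole}) give $\phi_\nu[\sigma^{gA}]=\int dW(\alpha)\,\sigma^A(\sigma_\alpha)$ with a non-negative weight $dW$, about which we assume nothing more. We write $\langle\cdots\rangle=\int dW\cdots$, and introduce the normalized distribution of thickness over nucleons,
\begin{equation}
n_A(t)=\frac1A\int d^2\vec b\;t_A(b)\,\delta\big(t-t_A(b)\big)\,.
\end{equation}
The reduction for a single eigenstate is
\begin{equation}
d_A(\sigma)=1-\frac{\sigma^A(\sigma)}{A\sigma}
=1-\int dt\,n_A(t)\int_0^1d\xi\;e^{-\xi\sigma t/2}\,.
\label{eq:dA}
\end{equation}
This function is concave and increases from 0 to 1. The flux reduction is $\Delta_A=\langle\sigma d_A(\sigma)\rangle/\langle\sigma\rangle$.

The function $\sigma d_A(\sigma)$ and its first derivative vanish at $\sigma=0$. Its second derivative at $\sigma=s$ is
\begin{equation}
k_A(s)=\int dt\,n_A(t)\,\frac t2\,e^{-st/2}\,.
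\end{equation}
Taylor's formula gives $\sigma d_A(\sigma)=\int_0^\infty ds\,k_A(s)(\sigma-s)_+$, where $x_+=\max(x,0)$. Hence
\begin{equation}
\Delta_A=\int_0^\infty ds\;k_A(s)\,G(s)\,,\qquad
G(s)=\frac{\langle(\sigma-s)_+\rangle}{\langle\sigma\rangle}\,.
\label{eq:master}
\end{equation}
Nuclear geometry enters only through $k_A$. All the QCD and cascade dynamics is in $G$, which is the same for air and lead. It is convex and lies between 0 and 1. We admit $G(0^+)<1$ as a limiting case, in which part of the nucleon cross section comes from states with arbitrarily small $\sigma$.

\subsection{Unitarity constraints}
\noindent
Let $p(\vec b)=2\langle\gamma(\vec b)\rangle/\langle\sigma\rangle$ be the normalized mean profile of the nucleon. We write its mean square radius as $2B$ and define $\sigma_0=4\pi B$.

By (A2), a disk of area $s/2$ contributes at most $s$ to $\sigma_\alpha$. So $(\sigma_\alpha-s)_+$ cannot exceed the contribution from outside this disk. Averaging gives
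\begin{equation}
G(s)\le\int_{2\pi b^2>s}d^2\vec b\;p(\vec b)\,.
\label{eq:unit}
\end{equation}
Integrating over $s$, we obtain for any shape of the profile
\begin{equation}
\sigma_2\equiv\frac{\langle\sigma^2\rangle}{\langle\sigma\rangle}
=2\int_0^\infty ds\,G(s)\le2\sigma_0\,.
\label{eq:radius}
\end{equation}
This is a form of the Pumplin bound \cite{pumplin}. For a Gaussian profile, eq.~(\ref{eq:unit}) gives the stronger condition
\begin{equation}
G(s)\le e^{-s/\sigma_0}\,.
\label{eq:gauss}
\end{equation}

Each condition limits $\Delta_A$ without any nuclear data. From eq.~(\ref{eq:radius}) and Jensen's inequality,
\begin{equation}
\Delta_A\le d_A(\sigma_2)\le d_A(2\sigma_0)\,,
\label{eq:klps}
\end{equation}
which is the KLPS limit in the optical approximation. From eqs.~(\ref{eq:master}) and (\ref{eq:gauss}),
\begin{equation}
\Delta_A\le\int dt\,n_A(t)\,\frac{v}{1+v}\,,\qquad v=\frac{\sigma_0t}{2}\,.
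\label{eq:ceiling}
\end{equation}
The right side has the form of the Schwimmer model \cite{schwimmer}.

\subsection{From lead to air}
\noindent
We need one geometrical property, which is checked in sec.~\ref{sec:inputs}.

(A3) The ratio $\omega(t)=n_\air(t)/n_\Pb(t)$ is finite and non-increasing on the range of thicknesses found in lead, and $n_\air$ vanishes outside that range.

\medskip\noindent
{\bf Bounds.} Assume (A1)--(A3), and let $\Delta_\Pb>0$ be given.

(a) Define $\sigma_-$ by $d_\Pb(\sigma_-)=\Delta_\Pb$. Then
\begin{equation}
\Delta_\air\ge d_\air(\sigma_-)\,.
\label{eq:a}
\end{equation}

(b) Let $\bar\sigma$ be any upper limit on $\sigma_2$. The choice $\bar\sigma=2\sigma_0$ is always valid. Define $\sigma_+$ by $\bar\sigma\,d_\Pb(\sigma_+)/\sigma_+=\Delta_\Pb$. Then
\begin{equation}
\Delta_\air\le\frac{\bar\sigma}{\sigma_+}\,d_\air(\sigma_+)\,.
\label{eq:b}
\end{equation}

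(c) For a Gaussian profile, let
\begin{equation}
\delta_A(y)=e^{-y}\int dt\,n_A(t)\left[1+y-\frac1v+\frac{e^{-vy}}{v(1+v)}\right],
\label{eq:delta}
\end{equation}
with $v=\sigma_0t/2$, and define $y\ge0$ by $\delta_\Pb(y)=\Delta_\Pb$. Then
\begin{equation}
\Delta_\air\le\delta_\air(y)\,.
\label{eq:c}
\end{equation}

\medskip
The proof uses the sign counting familiar from moment problems \cite{karlin}. We first compare the two kernels. As $s$ grows, $k_\Pb$ decreases strictly and both kernels tend to zero. We can therefore write $k_\air=\Phi(k_\Pb)$ with $\Phi(0)=0$. The slope of $\Phi$ is
\begin{equation}
\frac{k_\air'(s)}{k_\Pb'(s)}
=\frac{\int dt\;\omega(t)\,n_\Pb(t)\,t^2e^{-st/2}}{\int dt\;n_\Pb(t)\,t^2e^{-st/2}}\,.
\end{equation}
Its derivative in $s$ is $-\frac12$ times the covariance of $t$ and $\omega$ in the weight $n_\Pb t^2e^{-st/2}$. By (A3) this covariance is not positive. The slope thus does not decrease with $s$, so $\Phi$ is concave. It follows that $Q(s)=k_\air(s)/k_\Pb(s)$ is non-decreasing.

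Now suppose that a function $D$ satisfies $\int ds\,k_\Pb D=0$, with $D\le0$ below some $s_c$ and $D\ge0$ above it. Then
\begin{equation}
\int ds\,k_\air D=\int ds\,\big[Q(s)-Q(s_c)\big]\,k_\Pb D\ge0\,.
\label{eq:rule}
\end{equation}
In each case below, $D$ is the difference between $G$ and a trial function that has the same $\Delta_\Pb$.

\medskip\noindent
{\it Proof of (a).} Take $G_a=(1-s/\sigma_-)_+$, for which $\Delta_A=d_A(\sigma_-)$. The difference $D=G-G_a$ is convex on $[0,\sigma_-]$ and is not positive at $s=0$. It is not negative for $s\ge\sigma_-$. It therefore has the sign pattern required in eq.~(\ref{eq:rule}), which gives eq.~(\ref{eq:a}).

\medskip\noindent
{\it Proof of (b).} The ratio $d_\Pb(\sigma)/\sigma$ decreases to zero, and $\Delta_\Pb\le d_\Pb(\bar\sigma)$ by Jensen's inequality. So $\sigma_+$ exists and $\sigma_+\ge\bar\sigma$. Take
\begin{equation}
G_b=\frac{\bar\sigma}{\sigma_+}\Big(1-\frac s{\sigma_+}\Big)_+\,,\qquad D=G-G_b\,.
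\end{equation}
Then $\int k_\Pb D=0$ and $\int D=(\sigma_2-\bar\sigma)/2\le0$. Since $D$ is convex on $[0,\sigma_+]$ and non-negative beyond, it is negative on a single interval $(s_1,s_2)$. If this interval is empty, then $D=0$ and we are done.

Otherwise, let $ak+c$ be the line that meets $\Phi$ at $k_\Pb(s_1)$ and $k_\Pb(s_2)$. By concavity, $\Phi$ lies above the line between these points and below it elsewhere. At $k=0$ this gives $c\ge0$. It also gives $(k_\air-ak_\Pb-c)D\le0$ for all $s$. Integrating,
\begin{equation}
\int ds\,k_\air D\le c\int ds\,D\le0\,,
\end{equation}
which is eq.~(\ref{eq:b}).

\medskip\noindent
{\it Proof of (c).} With $\eta=s/\sigma_0$, take the exponential continued to the left by its tangent,
\begin{equation}
G_c=\begin{cases}e^{-y}(1+y-\eta)\,,&\eta\le y\,,\\ e^{-\eta}\,,&\eta\ge y\,.\end{cases}
\end{equation}
Two integrations by parts in eq.~(\ref{eq:master}) give $\int k_AG_c=\delta_A(y)$. As $y$ grows from zero, $\delta_\Pb$ falls continuously from the right side of eq.~(\ref{eq:ceiling}) to zero, so the required $y$ exists.

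By eq.~(\ref{eq:gauss}), $G-G_c\le0$ for $\eta\ge y$. For $\eta\le y$ this difference is convex, so it can be positive only on an interval that starts at $\eta=0$. Eq.~(\ref{eq:rule}) with $D=G_c-G$ gives eq.~(\ref{eq:c}).

\medskip\noindent
{\it Sharpness.} Each trial function comes from amplitudes allowed by (A2).
\begin{itemize}
\item For (a), take one state with cross section $\sigma_-$. Since $\sigma_-\le2\sigma_0$, a gray disk of mean square radius $2B$ will do. If $\sigma_-\le\sigma_0$, as in all our applications, the Gaussian $\gamma=(\sigma_-/\sigma_0)e^{-b^2/2B}$ is also allowed.
\item For (b), let black disks with cross section $\sigma_+$ carry the fraction $\bar\sigma/\sigma_+$ of $\langle\sigma\rangle$, and let states of vanishing size carry the rest. The mean square radius is $\bar\sigma/4\pi$, which equals $2B$ for $\bar\sigma=2\sigma_0$.
\item For (c), take black disks with $\sigma=\sigma_0\eta$ and weight $e^{-\eta}d\eta$ for $\eta>y$. Their mean amplitude is $\min(e^{-b^2/2B},e^{-y})$. States with vanishingly small amplitude supply the rest of the Gaussian.
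\end{itemize}
The lower limit is thus attained, and the upper limits are approached arbitrarily closely. The trial functions $G_a$ and $G_b$ are the one- and two-component models of ref.~\cite{fs}. What the proof adds is that, at fixed $\Delta_\Pb$, they enclose every other model.

\section{Prompt atmospheric neutrino fluxes}

\subsection{Nuclear profiles and collider input}
\label{sec:inputs}
\noindent
For air we use a Gaussian density, as did BEJKRSS. Then $n_\air$ is uniform on $[0,t_\air]$, where $t_\air=3A/(2\pi\langle r^2\rangle)$. Charge radii of 2.56 and 2.70 fm give $1.02$ and $1.05$ fm$^{-2}$ for nitrogen and oxygen. The replacement $A\to A-1$ gives $0.95$ and $0.98$ fm$^{-2}$. We take $t_\air=1.0$ fm$^{-2}$.

For lead we use
\begin{equation}
n_\Pb(t)=\frac1{4t_\Pb}\left(1+\frac{9t^2}{t_\Pb^2}\right),\qquad
0\le t\le t_\Pb=2.12\ {\rm fm}^{-2}\,.
\end{equation}
This is $3/4$ of the distribution for a sharp sphere plus $1/4$ of that for a Gaussian. It reproduces the central thickness of the Woods--Saxon density with radius 6.62 fm and diffuseness 0.546 fm. It also reproduces its mean square transverse radius, $13A/(20\pi t_\Pb)=20.3$ fm$^2$. Since $n_\Pb$ is increasing and $t_\air\le t_\Pb$, (A3) holds.

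The integrals can now be done explicitly. Let ${\rm Ein}(u)=\int_0^u(1-e^{-w})\,dw/w$. With $u=\sigma t_\air/2$ for air and $u=\sigma t_\Pb/2$ for lead,
\begin{equation}
d_\air=1-\frac{{\rm Ein}(u)}u\,,\qquad
d_\Pb=1-\frac{{\rm Ein}(u)}{4u}-\frac9{4u^3}\left[\frac{u^2}2-1+(1+u)e^{-u}\right].
\end{equation}
Similarly, with $V=\sigma_0t_\air/2$ for air and $V=\sigma_0t_\Pb/2$ for lead,
\begin{gather}
\delta_\air=e^{-y}(1+y-J_1)\,,\qquad
\delta_\Pb=e^{-y}\big(1+y-\tfrac14J_1-\tfrac34J_2\big)\,,\\
J_1=\frac{{\rm Ein}(Vy)+I}V\,,\qquad
J_2=\frac3{V^3}\left[\frac{V^2}2-\frac{1-e^{-Vy}}y+I\right].
\end{gather}
Here $I=e^y[E_1(y)-E_1(y+Vy)]$, and $E_1$ is the exponential integral.

We take the gluon radius from the slope of elastic $J/\psi$ photoproduction. The H1 fit \cite{h1} is $B=[4.63+0.656\ln(W/90\,{\rm GeV})]$ GeV$^{-2}$. Extrapolated to $W=\sqrt{2m_NE_g}\simeq1$ TeV, it gives $\sigma_0\simeq30$ mb.

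For prompt $D^0$ mesons with $p_T<10$ GeV and $2.5<y^*<4.0$ at $\sqrt{s_{NN}}=5$ TeV, LHCb measured $R_{p\Pb}=0.66\pm0.03$ \cite{lhcb}. In the rest frame of the nucleus these mesons have energy $m_Te^{y^*}\sqrt{s_{NN}}/2m_N$, which is $(0.8-3.8)\times10^5$ GeV for $m_T=2.6$ GeV. Their parent gluons have about three times this energy. In the atmosphere, the steep spectrum selects energy fractions of roughly $0.7$, $0.75$ and $0.4$ in splitting, fragmentation and decay, so $E_g\simeq5E_\nu$.

The LHCb data thus probe the gluon energies relevant to $E_\nu\simeq(0.5-2)\times10^5$ GeV. The precise matching matters little, because the three rapidity bins give $0.67$, $0.66$ and $0.65$. We set
\begin{equation}
\Delta_\Pb=0.34\pm0.03\qquad{\rm at}\ E_\nu\simeq10^5\ {\rm GeV}\,.
\label{eq:input}
\end{equation}
This identification is an approximation, since the two observables have different kernels. We estimate its error below.

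\subsection{Reduction of the prompt flux}

\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc|cc}
\hline
 & \multicolumn{2}{c|}{lower limit (a)} & \multicolumn{2}{c|}{upper, Gaussian (c)} & \multicolumn{2}{c}{upper, any profile (b)}\\
$\Delta_\Pb$ & $\sigma_-$ [mb] & $\Delta_\air$ & $y$ & $\Delta_\air$ & $\sigma_+$ [mb] & $\Delta_\air$\\
\hline
0.20 & 6.5 & 0.076 & 2.77 & 0.141 & 279 & 0.166\\
0.31 & 11.3 & 0.125 & 2.10 & 0.210 & 173 & 0.238\\
{\bf 0.34} & 12.8 & {\bf 0.140} & 1.95 & {\bf 0.228} & 156 & {\bf 0.255}\\
0.37 & 14.5 & 0.155 & 1.80 & 0.245 & 141 & 0.273\\
0.50 & 23.5 & 0.231 & 1.22 & 0.316 & 99 & 0.339\\
\hline
\end{tabular}
\caption{Limits on the reduction of the prompt flux for $\sigma_0=30$ mb and $\bar\sigma=60$ mb. The three middle rows cover the LHCb value and its error.}
\label{tab}
\end{table}

\noindent
Table \ref{tab} lists the limits and the auxiliary parameters needed to check them. For the central value in eq.~(\ref{eq:input}), our main result is
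\begin{equation}
\begin{aligned}
0.14&\le\Delta_\air\le0.23&&\text{(Gaussian profile)}\,,\\
0.14&\le\Delta_\air\le0.26&&\text{(any profile)}\,.
\end{aligned}
\label{eq:main}
\end{equation}
The LHCb error moves the lower limit by $\pm0.015$ and the upper limits by $\pm0.018$. For comparison, eq.~(\ref{eq:klps}) alone gives $0\le\Delta_\air\le0.44$.

The bounds discriminate between the BEJKRSS models. Their $20\%$ reduction at $10^5$ GeV from nCTEQ15 lies inside the interval. Their $10\%$ reduction from dipole models lies below it. By (a), $\Delta_\air=0.10$ requires $\Delta_\Pb\le0.26$, or $R_{p\Pb}\ge0.74$, which is nearly three times the LHCb error above the measured value. No change of the dipole cross section or of its fluctuations can reconcile the two within (A1).

The remaining uncertainties come from the inputs. The figures in this list are estimates and are not part of the proved bounds.
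\begin{itemize}
\item {\it Gluon radius.} The lower limit does not depend on it. Raising $\sigma_0$ from 30 to 40 mb moves limit (b) from $0.255$ to $0.271$.

\item {\it Nuclear geometry.} Eq.~(\ref{eq:gg}) neglects nucleon correlations and the finite range of the interaction. We allow $10\%$ in $t_\air$ for these effects and for the shape of the density. By the concavity of $d_\air$, this changes each limit by at most $10\%$ of its value.

\item {\it Weighting in $z$.} A hadron spectrum $E\,dN/dE\propto E^{-n}$ weights the quark by $z^n$. Here $n\simeq0.4$ at LHCb and $n\simeq1.5-2$ in the atmosphere. To estimate the effect, take double scattering with $\sigma_d\propto r^2(1-9\zeta/4)$, where $\zeta=z(1-z)$. Integrating over $r$ with the wave function of ref.~\cite{bejkrss} gives
\begin{equation}
\Delta_A\propto
\frac{\int dz\,z^n(1-9\zeta/4)^2(5/3-2\zeta)}{\int dz\,z^n(1-9\zeta/4)(3/2-2\zeta)}\,.
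\end{equation}
This ratio is $0.771$ for $n=1/2$ and $0.826$ for $n=2$. A $7\%$ increase of $\Delta_\Pb$ raises the limits by about $0.01$.

\item {\it Transverse broadening.} LHCb bins in rapidity and not in energy. The data of ref.~\cite{lhcb} show a mean $m_T$ about $2\%$ larger on lead. With $n\simeq0.4$, this changes $\Delta_\Pb$ by less than $0.01$.
\end{itemize}

\subsection{Higher energies}
\noindent
The bounds hold at any energy, but eq.~(\ref{eq:input}) does not. With no lead input, eq.~(\ref{eq:ceiling}) gives $\Delta_\air\le1-\ln(1+V)/V$. For the extrapolated H1 slope, this is $0.42$, $0.44$ and $0.46$ at $E_\nu=10^6$, $10^7$ and $10^8$ GeV.

One further hypothesis carries the LHCb constraint to 1 PeV. Let $G_0$ be the function $G$ at $10^5$ GeV. Suppose that the eigenstate distribution moves to larger cross sections with energy, but by no more than a scale factor $\kappa$:
\begin{equation}
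G_0(s)\le G(s)\le G_0(s/\kappa)\,.
\label{eq:scaling}
\end{equation}
The right side is reached when every $\sigma_\alpha$ grows by the factor $\kappa$. A growth as fast as $E^{0.3}$ corresponds to $\kappa=2$ over one decade.

By eq.~(\ref{eq:master}), the left inequality preserves the lower limit. The right inequality bounds $\Delta_\air$ by its value at $10^5$ GeV for a nucleus with central thickness $\kappa t_\air$. Such a nucleus satisfies (A3) for $\kappa\le2.12$. For $\kappa=2$ and $\Delta_\Pb=0.34$, bounds (a) and (c) give
\begin{equation}
0.14\le\Delta_\air\le0.29\qquad{\rm at}\ E_\nu\simeq10^6\ {\rm GeV}\,,
\end{equation}
and bound (b) gives $0.30$ for any profile. This result is conditional on eq.~(\ref{eq:scaling}), which we have not derived from QCD.

\section{Summary and discussion}
\noindent
We have derived the smallest and largest nuclear corrections to the prompt flux that are compatible with unitarity and a given suppression on lead. The inequalities hold for every dipole cross section and fluctuation pattern within (A1) and (A2). They also hold for every cosmic ray spectrum, projectile PDF and fragmentation function, for charm and bottom together. With LHCb data, the reduction at $10^5$ GeV is $14\%-23\%$ for a Gaussian gluon profile and $14\%-26\%$ for any profile. The spread between selected models is thereby replaced by an interval that covers the whole class.

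The result has limitations. We have not recomputed the flux on free nucleons, whose uncertainty is larger than the nuclear one. Above a few hundred TeV, we have a two-sided limit only under eq.~(\ref{eq:scaling}). Intrinsic charm and fully coherent energy loss \cite{ajp} lie outside eq.~(\ref{eq:dipole}), as they do in the dipole calculations of refs.~\cite{jeong,bejkrss}. If energy loss causes part of the suppression on lead, table \ref{tab} applies to the remaining part, and energy loss in air must be added separately.

The framework can be tested with the LHC oxygen run. The existing $\pi^0$ result from ALICE \cite{alice} is at central rapidity and larger $x$. For $D^0$ mesons at $\sqrt{s_{NN}}=9.62$ TeV, the same target frame energies correspond to $1.85<y^*<3.35$. There eq.~(\ref{eq:main}) predicts $0.77\le R_{p{\rm O}}\le0.86$ for a Gaussian profile, integrated over $p_T$ and before the input errors.

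Because the limits are sharp, narrowing them requires new information. Diffraction can supply it through $\sigma_2$. For example, $\sigma_2\le30$ mb would lower the upper limit to $21\%$ for any profile.

\end{document}
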